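\documentclass[aps,pra,10pt,twocolumn,floatfix,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Sharp quantum limit to moment estimation in subdiffraction imaging
and a measurement that attains it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum bound on the error of estimating a moment of a
subdiffraction incoherent object is known to obey a scaling law in the
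object size. Tan and Tsang [arXiv:2308.04317] computed a submodel bound
numerically and found that spatial-mode demultiplexing (SPADE) misses it
from the fourth moment on, leaving open whether the bound or the
measurement is at fault. This work derives the exact prefactor of the law
for every moment order, every object shape, and a broad class of pupils.
It also constructs an exactly unbiased linear-optical measurement that
attains the prefactor. For small objects, the measurement beats SPADE at
every order above three, by a factor that grows exponentially with the
order. We further obtain the sharp limit to estimating many moments
together with separable measurements, as well as closed forms that hold
at any object size for a Gaussian pupil.
\end{abstract}

\maketitle

\section{Introduction}
Diffraction and photon shot noise together restrict what an optical
instrument can learn about a small object. Quantum estimation theory
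\cite{helstrom} turns this restriction into bounds that hold for all
measurements. For incoherent sources, it has shown that spatial-mode
demultiplexing (SPADE) can extract much more information than a camera
\cite{tnl,review}.

For an object of unknown shape, the natural parameters are its moments
\cite{spade,zhou}, and the relevant limit is the generalized Helstrom
bound of semiparametric estimation \cite{semi}. Tsang showed that the
bound for a moment of order $\mu$ scales as $\Delta^{2\floor{\mu/2}}$
with the object size $\Delta$, as does the error of SPADE \cite{scaling}.
Tan and Tsang \cite{tan} then evaluated a submodel bound numerically for
a uniform object, two pupils, and $\mu\le7$. SPADE came close to their
bound for $\mu\le3$ but exceeded it by factors of about $2$ to $6$ for
$4\le\mu\le7$. They left three questions open: how the prefactor depends
on $\mu$, whether their submodel bound approaches the semiparametric
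bound, and whether a better measurement exists.

This work answers the three questions in the subdiffraction regime. We
express the prefactor through the orthogonal polynomials of the object
and prove that the submodel bound is tight up to a relative error
$O(\Delta)$. The gap is therefore due to SPADE. We close it by mixing a
small, object-dependent amount of the lower modes into the mode that is
detected. For a uniform object, the error falls by a factor of $9/4$ for
$\mu=4,5$, by $25/4$ for $\mu=6,7$, and by about $4^d/(\pi d)$ for large
$d=\floor{\mu/2}$. The same method gives the sharp tradeoff among all the
moments up to any fixed order when photons are measured one at a time.

Besides Ref.~\cite{tan}, the closest earlier result is that of Zhou and
Jiang \cite{zhou}, who found SPADE to be optimal among measurements that
are held fixed as $\Delta\to0$. Our measurement lies outside that class
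because it is adapted to the object. A recent general theory
\cite{unified} compares SPADE with the quantum limit through numerically
computed singular values, and a recent review \cite{review} describes
SPADE as close to optimal for moments. The orthogonalized SPADE of
Ref.~\cite{wang} addresses a different issue, namely the overlap between
the modes of several compact sources. We know of no earlier derivation of
the prefactor, or of a measurement that attains it, for $\mu\ge4$.

\section{Theory}

\subsection{Quantum optics}
We use the one-dimensional weak-source model of Ref.~\cite{tan}. The
light is in a Poisson state \cite{poisson} with intensity operator
\begin{align}
\Gamma&=\int G(x)\ket{\psi(x)}\bra{\psi(x)}\,dx,
&
\ket{\psi(x)}&\equiv e^{-i\hat kx}\ket\psi,
\end{align}
where $G\ge0$ is the object intensity and the unit vector $\ket\psi$
models the point-spread function. The parameter of interest is
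$\beta=\int G(x)b(x)\,dx$. Errors and bounds are proportional to the mean
photon number, so we quote them at a true $G$ with unit integral.

Call a real function $f(x)=\sum_mf_mx^m$ \emph{regular} if
$|f_m|\le c'c^m/\sqrt{m!}$ for some constants $c,c'$. We make three
assumptions.
\begin{enumerate}
\item[(A1)] The pupil function $Q(k)\equiv|\avg{k|\psi}|^2$ obeys
$\int Q(k)e^{\varepsilon k^2}dk<\infty$ for some $\varepsilon>0$ and is
bounded away from zero on some interval.
\item[(A2)] The true object is $G(x)=F(x/\Delta)/\Delta$, where $F(\xi)$
is any fixed probability density on $[-1,1]$.
\item[(A3)] $b$ is a fixed regular function with
$b(x)=x^\mu+O(x^{\mu+2})$.
\end{enumerate}
Assumption (A1) allows Gaussian, rectangular, obstructed, asymmetric, and
aberrated pupils. The constants implied by $O(\cdot)$ may depend on $Q$,
$F$, and $b$, but not on $\Delta$.

Let $\ket{\psi_j}=(-i)^j\tilde a_j(\hat k)\ket\psi$ be the SPADE modes,
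where $\tilde a_j$ are the orthonormal polynomials of $Q$
\cite{spade,rehacek}. The Taylor coefficients of $\ket{\psi(x)}$ are
$\ket{\chi_j}=(-i\hat k)^j\ket\psi/j!$. Since $\tilde a_j$ has real
coefficients,
\begin{align}
\ket{\chi_j}&=D_j\ket{\psi_j}+\sum_{l<j}\tau_{jl}\ket{\chi_l},
&
\tau_{jl}&\in i^{j-l}\mathbb R,
\label{chi}
\end{align}
with $D_j>0$ and $D_0=1$. The amplitudes
$C_j(x)\equiv\avg{\psi_j|\psi(x)}=D_jx^j+O(x^{j+1})$ obey
$C_j(-x)=(-1)^jC_j^*(x)$. By parity,
\begin{align}
\frac{\re[C_j^*(x)C_l(x)]}{D_jD_l}&=x^{j+l}+O(x^{j+l+2}).
\label{product}
\end{align}
These functions are regular, because (A1) gives
$\norm{\chi_j}\le c^{j+1}/\sqrt{j!}$ for some $c$, and
$j!(m-j)!\ge2^{-m}m!$. The moments studied in Ref.~\cite{tan} are those
with $b$ given by Eq.~(\ref{product}) for $j=\floor{\mu/2}$ and
$l=\ceil{\mu/2}$. They satisfy (A3), as do the simple moments with
$b(x)=x^\mu$.

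\subsection{Quantum Cram\'er-Rao bounds}
A submodel with $\partial G=Gs$ has the Helstrom information
\begin{align}
K(s)&=\sup_A\frac{(\tr A\,\partial\Gamma)^2}{\tr\Gamma A^2},
\end{align}
where $A$ runs over bounded Hermitian operators. The mean-square error
$\ms E$ of any unbiased estimator, after any measurement, satisfies
\cite{semi,tan}
\begin{align}
\ms E\ge\tilde{\ms H}
\equiv\sup_{s\in L_2(G)}\frac{(\int Gsb\,dx)^2}{K(s)}\ge\ms H_p.
\label{chain}
\end{align}
Here $\tilde{\ms H}$ is the generalized Helstrom bound, and $\ms H_p$ is
the supremum restricted to polynomials $s$ of degree less than $p$. The
latter is the quantity computed in Ref.~\cite{tan}. We will show that the
two ends of Eq.~(\ref{chain}) agree to leading order.

Two elementary facts are needed. First, suppose that $\Gamma=VV^\dagger$
and $\partial\Gamma=XV^\dagger+VX^\dagger$. Then
$|\tr A\,\partial\Gamma|\le2\norm{AV}_2\norm X_2$ in terms of the
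Hilbert-Schmidt norm, which gives the purification bound \cite{fujiwara}
\begin{align}
K&\le4\norm X_2^2.
\label{purif}
\end{align}

Second, suppose that each photon is measured by a positive
operator-valued measure (POVM) $\{\mc E_z\}$. We allow
$\sum_z\mc E_z\le I$, with the remaining photons discarded. The counts
$m_z$ are independent and Poisson. An estimator $\sum_zt_zm_z$ with
weights $t_z$ then has the mean $\int Gf\,dx$, where
\begin{align}
f(x)&=\sum_zt_z\bra{\psi(x)}\mc E_z\ket{\psi(x)},
\end{align}
and the variance $\sum_zt_z^2\tr\mc E_z\Gamma$. We call $f$ the
\emph{response} of the estimator.

\subsection{\label{sec_bound}Sharp bound for moment estimation}
Let $\avg{\cdot,\cdot}_F$ and $\norm\cdot_F$ be the inner product and
norm of $L_2(F)$. Let $\pi_j$ be the monic orthogonal polynomials of $F$,
and put $h_j\equiv\norm{\pi_j}_F^2$ and $a_j\equiv\pi_j/\sqrt{h_j}$. Let
$\Pi_j$ be the projection onto polynomials of degree at most $j$, with
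$\Pi_j=0$ for $j<0$. For a moment of order $\mu$, write
\begin{align}
n&\equiv\ceil{\mu/2},&d&\equiv\floor{\mu/2}=\mu-n,
\end{align}
and define the monic polynomial
\begin{align}
r_\mu(\xi)&\equiv(1-\Pi_{n-2})\,\xi^d.
\label{r}
\end{align}
Thus $r_0=1$, $r_{2n-1}=\pi_{n-1}$, and
$r_{2n}=\pi_n+\sigma_n\pi_{n-1}$, where $\sigma_n$ is the sum of the
zeros of $\pi_n$. For a symmetric object, $\sigma_n=0$.

\begin{theorem}\label{thm_main}
Under (A1)--(A3), for every $\mu\ge0$,
\begin{align}
\tilde{\ms H}&=P_\mu\Delta^{2d}\,[1+O(\Delta)],
\label{main}
\end{align}
where
\begin{align}
P_\mu&=\frac{\norm{r_\mu}_F^2}{D_n^2}\times
\begin{cases}1,&\mu\text{ even},\\1/4,&\mu\text{ odd}.\end{cases}
\label{P}
\end{align}
Equation~(\ref{main}) also holds for $\ms H_p$ if $p\ge2n+1$. It holds as
well for the error $\ms E$ of the measurement in Sec.~\ref{sec_method},
whose estimator is exactly unbiased for all objects in a field of view
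$|x|\le\Delta_0$ that does not depend on $\Delta$.
\end{theorem}

By Eq.~(\ref{chain}), it suffices to bound $\ms H_p$ from below and
$\ms E$ from above. We prove the lower bound here.

For $\mu=0$, the choice $s=1$ gives $K=1$ and
$\partial\beta=1+O(\Delta^2)$, as required. For $n\ge1$, define
$s_1,s_2\in\spn\{a_{2n-1},a_{2n}\}$ by
\begin{align}
\avg{s_1,2a_{n-1}a_n}_F&=\avg{s_2,a_n^2}_F=\frac1{D_n\sqrt{h_n}},
\nonumber\\
\avg{s_1,a_n^2}_F&=\avg{s_2,a_{n-1}a_n}_F=0.
\label{s}
\end{align}
These equations have a unique solution, since $a_{n-1}a_n$ and $a_n^2$
have degrees exactly $2n-1$ and $2n$. Consider the submodel
\begin{align}
G_\theta(x)&=G(x)[1+\theta_1s_1(x/\Delta)+\theta_2s_2(x/\Delta)],
\label{submodel}
\end{align}
which is nonnegative for small $\theta$. Up to polynomials of degree at
most $2n-2$, which are orthogonal to $s_1$ and $s_2$, we have
$\xi^{2n-1}=\pi_{n-1}\pi_n$ and
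$\xi^{2n}=\pi_n^2+2\sigma_n\pi_{n-1}\pi_n$. The gradient of $\beta$ is
therefore
\begin{align}
\nabla_\theta\beta&=\Delta^\mu[\ell_\mu+O(\Delta^2)],
\label{grad}
\end{align}
where the vectors $\ell_\mu$ are the rows of
\begin{align}
L_n\equiv\begin{pmatrix}\ell_{2n-1}^\top\\\ell_{2n}^\top\end{pmatrix}
&=\frac1{D_n}
\begin{pmatrix}\sqrt{h_{n-1}}/2&0\\
\sigma_n\sqrt{h_{n-1}}&\sqrt{h_n}\end{pmatrix}.
\label{L}
\end{align}
Note that $|\ell_\mu|^2=P_\mu$.

To bound the information, define the map $V$ from $L_2(F)$ to the
one-photon space by
\begin{align}
Vf&\equiv\int F(\xi)f(\xi)\ket{\psi(\Delta\xi)}\,d\xi,
\end{align}
so that $\Gamma=VV^\dagger$. Purifications were already used to obtain
the exponent of the scaling law \cite{scaling}. The following choice,
derived in Appendix~\ref{app_factor}, also yields the prefactor.

\begin{lemma}\label{lem_factor}
The submodel in Eq.~(\ref{submodel}) has
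$\partial_i\Gamma=X_iV^\dagger+VX_i^\dagger$ for $i=1,2$, where
\begin{align}
X_i&=\frac{\Delta^n}2\ket{\psi_n}\bra{a_{n-2+i}}+O(\Delta^{n+1})
\end{align}
in the Hilbert-Schmidt norm.
\end{lemma}

The leading terms of $X_1$ and $X_2$ are orthogonal. By
Eq.~(\ref{purif}), the information along any unit direction in $\theta$
is thus at most $\Delta^{2n}[1+O(\Delta)]$. Taking the direction of
$\ell_\mu$ and using Eq.~(\ref{grad}), we obtain
\begin{align}
\ms H_p&\ge|\ell_\mu|^2\Delta^{2\mu-2n}[1-O(\Delta)]
\end{align}
for $p\ge2n+1$. This is the lower half of Theorem~\ref{thm_main}.

\section{Optimal measurement}

\subsection{\label{sec_method}Method}
Part of the field in a high-order mode is correlated with the fields in
the much brighter modes below it. A weak admixture of those modes cancels
this part and the shot noise that comes with it. The cancellation biases
the estimator, but the leading bias involves only lower moments. These
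can be measured precisely enough with a small fraction of the light.

We first provide the means of removing a bias. Unbiased moment estimators
in the form of series of SPADE counts appear in Ref.~\cite{prr}.
Appendix~\ref{app_aux} proves the following version for any pupil that
obeys (A1).

\begin{lemma}\label{lem_aux}
There are a POVM, called the auxiliary measurement, and a constant $R$,
both independent of the object, with the following property. For every
regular $e(x)=\sum_me_mx^m$, there are weights whose response equals
$e(x)$ for $|x|\le\Delta_0$ and whose variance for $\Delta\le\Delta_0$ is
at most $\norm e_\Delta^2$, where
\begin{align}
\norm e_\Delta&\equiv\sum_m|e_m|R^{m+1}\sqrt{m!}\,\Delta^{\floor{m/2}}.
\end{align}
Here $\Delta_0>0$ depends only on $Q$ and the growth constant $c$ of $e$.
\end{lemma}

Two estimates follow from the definition of the norm. A fixed regular
$e(x)=O(x^m)$ has $\norm e_\Delta=O(\Delta^{\floor{m/2}})$, so that
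\begin{align}
\norm{b-x^\mu}_\Delta&=O(\Delta^{d+1}).
\label{tail}
\end{align}
Also $\norm{\Delta^{\mu-m}x^m}_\Delta=O(\Delta^{\mu-\ceil{m/2}})$, so a
fixed polynomial $f$ satisfies
\begin{align}
\norm{\Delta^\mu f(x/\Delta)}_\Delta&=O(\Delta^{d+1})
\quad\text{if }\deg f\le2n-2.
\label{low}
\end{align}

We next associate a mode with each real monic polynomial
$f(\xi)=\sum_{m\le j}f_m\xi^m$ of degree $j$:
\begin{align}
\ket{\phi_f}&\equiv\sum_{m=0}^jf_m\Delta^{j-m}\frac{D_j}{D_m}\ket{\psi_m}
=\ket{\psi_j}+O(\Delta).
\label{mode}
\end{align}
Its squared norm is $1+O(\Delta^2)$. If $g$ is another such polynomial,
of degree $l$, then Eq.~(\ref{product}) gives
\begin{align}
\frac{\re[\avg{\psi(x)|\phi_f}\avg{\phi_g|\psi(x)}]}{D_jD_l}
&=\Delta^{j+l}(fg)(x/\Delta)+\rho(x).
\label{response}
\end{align}
The remainder is $\rho=\sum_{m\le j+l}\Delta^{j+l-m}\rho^{(m)}$, where
each $\rho^{(m)}$ is a fixed regular function of order $x^{m+2}$. Hence
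\begin{align}
\sup_{|x|\le\Delta}|\rho(x)|&=O(\Delta^{j+l+2}),
\nonumber\\
\norm\rho_\Delta&=O(\Delta^{\floor{(j+l)/2}+1}).
\label{rho}
\end{align}

The main measurement uses the mode $\ket\phi\equiv\ket{\phi_{r_\mu}}$ and
its normalized version $\ket{\hat\phi}$.

For even $\mu$, count the photons in $\ket{\hat\phi}$ with the weight
$\norm\phi^2/D_n^2$. The response is Eq.~(\ref{response}) with
$f=g=r_\mu$, and the variance is
\begin{align}
\frac{\norm\phi^2\bra\phi\Gamma\ket\phi}{D_n^4}
&=P_\mu\Delta^{2d}[1+O(\Delta^2)].
\end{align}

For odd $\mu$, $\ket{\hat\phi}$ is orthogonal to $\ket{\psi_n}$. Count
the photons in the two modes $(\ket{\hat\phi}\pm\ket{\psi_n})/\sqrt2$
with the weights $\pm\norm\phi/(2D_{n-1}D_n)$. The response is
Eq.~(\ref{response}) with $f=r_\mu$ and $g=\xi^n$, and the variance is
\begin{align}
\frac{\bra\phi\Gamma\ket\phi+\norm\phi^2\bra{\psi_n}\Gamma\ket{\psi_n}}
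{4D_{n-1}^2D_n^2}
&=P_\mu\Delta^{2d}[1+O(\Delta^2)].
\end{align}

In both cases, Eq.~(\ref{r}) shows that $fg-\xi^\mu$ has degree at most
$2n-2$. Let $e$ be $b$ minus the response. Equations~(\ref{tail}),
(\ref{low}), and (\ref{rho}) then give $\norm e_\Delta=O(\Delta^{d+1})$.

Now send a fraction $1-\eta$ of the light to the main measurement and a
fraction $\eta$ to the auxiliary measurement, using the weights for $e$
in the latter. Divide the two estimators by their respective fractions
and add them. The total response is exactly $b(x)$ for $|x|\le\Delta_0$,
and the error is
\begin{align}
\ms E&\le\frac{P_\mu\Delta^{2d}[1+O(\Delta^2)]}{1-\eta}
+\frac{O(\Delta^{2d+2})}\eta.
\end{align}
Any $\eta$ of order exactly $\Delta$ completes the proof of
Theorem~\ref{thm_main}.

\subsection{Adaptive implementation}
The design depends on the object, but it can be learned by the standard
two-step method \cite{twostep,gill}. The coefficients $f_m\Delta^{d-m}$
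that define $\ket\phi$ in Eq.~(\ref{mode}) are those of the polynomial
$(1-\Pi_{n-2})x^d$, with the projection taken in $L_2(G)$. For $\eta$ we
may take the root-mean-square radius of $G$. All these numbers are
continuous functions of finitely many moments of $G$.

Fix a small $\Delta$ and multiply the exposure by $N$. Spend a fraction
$N^{-1/2}$ of it on the auxiliary measurement to estimate those moments.
Compute the design from the estimates, clipping the coefficients to
$[-1,1]$ and $\eta$ to $[N^{-1/4},1/2]$. If the estimates do not define a
design, use any design in this range. Apply the design to the remaining
light.

The total response equals $b$ for every design, so the final estimator is
exactly unbiased. Its conditional variance per unit exposure is
continuous at the true design and is $O(N^{1/4})$ for all clipped
designs. By Chebyshev's inequality, the estimated design misses a given
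neighborhood of the true one with probability $O(N^{-1/2})$. The error
per unit exposure therefore converges to that of the true design as
$N\to\infty$. Neither $F$ nor $\Delta$ needs to be known in advance.

\subsection{Results}
SPADE is the main measurement with $r_\mu$ replaced by $\xi^d$. For the
moments of Ref.~\cite{tan}, it needs no bias correction, and the variance
formulas above give
\begin{align}
g_\mu\equiv\lim_{\Delta\to0}\frac{\ms E_{\rm SPADE}}{\tilde{\ms H}}
&=\frac{\norm{\xi^d}_F^2}{\norm{(1-\Pi_{n-2})\xi^d}_F^2}.
\label{gap}
\end{align}
This gap does not depend on the pupil. Three consequences follow.

First, SPADE is optimal to leading order if and only if $\mu\le2$, or
$\mu=3$ and the object's centroid is at the origin. For $\mu\le2$ the
projection in Eq.~(\ref{gap}) vanishes, and for $\mu=3$ it subtracts the
centroid. For $\mu\ge4$ we have $\avg{\xi^{d-2},\xi^d}_F>0$, so
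$g_\mu>1$.

Second, the gap grows exponentially for every object. For $d\ge1$, the
monic Chebyshev polynomial of degree $d$ is bounded by $2^{1-d}$ on
$[-1,1]$ and differs from $\xi^d$ by a polynomial of degree at most
$d-2\le n-2$. Hence $\norm{r_\mu}_F^2\le4^{1-d}$ and
\begin{align}
g_\mu&\ge4^{d-1}\norm{\xi^d}_F^2.
\end{align}
If $\Delta$ is chosen as the largest $|x|$ in the support of $G$, then
$\norm{\xi^d}_F^{1/d}\to1$, and so $\liminf_{\mu\to\infty}g_\mu^{1/\mu}\ge2$.

Third, for the uniform object of Ref.~\cite{tan}, $r_\mu$ is a monic
Legendre polynomial. This gives
\begin{align}
\norm{r_\mu}_F^2&=\frac{4^d}{2d+1}\binom{2d}d^{-2},
&
g_\mu&=\frac1{4^d}\binom{2d}d^2.
\end{align}
Table~\ref{table} lists the resulting prefactors. The numerical
prefactors of Ref.~\cite{tan}, which are fits over a range of nonzero
sizes, agree with them to about $10\%$.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
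\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\mu$&0&1&2&3&4&5&6&7\\
\hline
Gaussian, $P_\mu$&1&1&$\frac43$&$\frac83$&$\frac{128}{45}$&
$\frac{128}{15}$&$\frac{1536}{175}$&$\frac{6144}{175}$\\
Fit \cite{tan}&0.96&1.0&1.2&2.5&2.8&8.9&9.6&36\\
\hline
Rectangle, $P_\mu$&1&$\frac34$&1&$\frac{15}4$&4&35&36&567\\
Fit \cite{tan}&0.95&0.75&0.91&3.6&4.0&36&38&590\\
\hline
$g_\mu$&1&1&1&1&$\frac94$&$\frac94$&$\frac{25}4$&$\frac{25}4$\\
\hline
\end{tabular}
\caption{\label{table}Exact prefactors $P_\mu$ and SPADE gaps $g_\mu$ for
a uniform object, with the fitted prefactors quoted from
Ref.~\cite{tan}. The Gaussian pupil has $D_n^{-2}=4^nn!$ and the
rectangular pupil has $D_n^{-2}=[(2n+1)!!]^2/(2n+1)$.}
\end{table}

\subsection{Limitations}
Theorem~\ref{thm_main} has several limitations. The constant in its
$O(\Delta)$ term is not uniform in $\mu$, so the exponential gap refers
to the limit $\Delta\to0$ taken at each order. The auxiliary measurement
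was chosen for generality, and its contribution to that constant may be
large. Section~\ref{sec_gauss} addresses both points for a Gaussian
pupil. The adaptive scheme is shown to be efficient only for long
exposures. Finally, we have assumed one spatial dimension, unbiased
estimation, and optics without crosstalk or dark counts.

\section{Extensions}

\subsection{Joint estimation}
Suppose now that moments of all orders $\mu=0,\dots,2\bar n$ are to be
estimated from the same light, with errors $\ms E_\mu$. Call a
measurement separable if it acts on one photon at a time. Each POVM may
depend on earlier outcomes and may be tailored to the true object.

\begin{theorem}\label{thm_joint}
Assume (A1)--(A3) for each moment and fix weights $w_\mu>0$. The infimum
of $\sum_\mu w_\mu\ms E_\mu/\Delta^{2\floor{\mu/2}}$ over separable
measurements and estimators that are unbiased in the field of view is
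\begin{align}
\sum_{\mu=0}^{2\bar n}w_\mu P_\mu
+\sum_{n=1}^{\bar n}\frac{\sqrt{w_{2n-1}w_{2n}h_{n-1}h_n}}{D_n^2}
+O(\Delta).
\label{joint}
\end{align}
It is attained, up to $O(\Delta)$, by $2\bar n+1$ rank-one POVM elements
together with the auxiliary measurement.
\end{theorem}

The proof is in Appendix~\ref{app_joint}. The first sum is the Helstrom
bound. For real point-spread functions, that bound equals the
Holevo-Nagaoka bound for collective measurements \cite{manybody}, so the
second sum is the amount by which separable measurements miss the latter.

Only the orders $2n-1$ and $2n$ compete with each other. Letting some
weights tend to zero shows that all the even moments can reach their
quantum limits at once, and so can all the odd moments. For a symmetric
object and $w_\mu=1/P_\mu$, each competing pair costs exactly twice its
Helstrom bound to leading order. The tradeoff within a pair has the form
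found by Gill and Massar for a qubit \cite{gill}. The case $n=1$
corresponds to the known conflict between estimating the centroid and the
width of a source \cite{chrostowski}.

\subsection{\label{sec_gauss}Gaussian pupil at any object size}
Let $\avg{k|\psi}\propto e^{-k^2}$, so that $C_j(x)=D_jx^je^{-x^2/8}$.
The moments of Ref.~\cite{tan} then have $b(x)=x^\mu e^{-x^2/4}$, and the
auxiliary measurement can be dispensed with.

Given a real symmetric polynomial
$B(x,y)=\sum_{j,l}B_{jl}y^jx^l=\sum_jB_j(x)y^j$, define the observable
\begin{align}
\delta&=\sum_{j,l}\frac{B_{jl}}{D_jD_l}\ket{\psi_j}\bra{\psi_l}.
\end{align}
Sort the light into its eigenmodes and use its eigenvalues as weights.
The response is $B(x,x)e^{-x^2/4}$ for all real $x$, and the variance for
any object is
\begin{align}
\tr\Gamma\delta^2&=\sum_j4^jj!\int G(x)e^{-x^2/4}B_j(x)^2\,dx.
\label{exactE}
\end{align}
For any polynomial $q$ of degree at most $n-2$, the choice
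\begin{align}
B(x,y)&=\tfrac12(x^dy^n+x^ny^d)
\nonumber\\
&\quad-(x-y)[x^{n-1}q(y)-y^{n-1}q(x)]
\end{align}
has $B(x,x)=x^\mu$ and is therefore unbiased. It involves only $n+1$
modes, and $q=0$ gives SPADE.

Choose $q$ so that $B_n(x)$ is proportional to $r_\mu(x/\Delta)$. Then
$B$ is homogeneous of degree $\mu$ in $(x,y,\Delta)$, so
$B_j=O(\Delta^{\mu-j})$ on the object. The term $j=n$ dominates
Eq.~(\ref{exactE}), which becomes $P_\mu\Delta^{2d}[1+O(\Delta^2)]$.

One can also minimize Eq.~(\ref{exactE}) over $q$ at a given size. For
$\mu=4$ we have $B=x^2y^2-q(x-y)^2$ with a constant $q$, and the minimum
is
\begin{align}
\ms E&=32M_4-\frac{(32M_2)^2}{32M_0+16M_2+M_4},
\end{align}
where $M_j\equiv\int G(x)x^je^{-x^2/4}dx$. The SPADE error is $32M_4$, so
this three-mode measurement is strictly better at every object size.

The bound itself has a closed form if $G$ is a centered normal density
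with standard deviation $\Delta$, a case outside (A2). Let
$a_m=\operatorname{He}_m(x/\Delta)/\sqrt{m!}$ be its orthonormal Hermite
polynomials, and put $\nu\equiv\sqrt{1+\Delta^2}$ and
$\sinh\omega\equiv1/\Delta$. Appendix~\ref{app_gauss} shows that, for all
$\Delta>0$ and $b\in L_2(G)$,
\begin{align}
\tilde{\ms H}&=\sum_{m=0}^\infty\frac{(\int Ga_mb\,dx)^2}{K_m},
\label{gaussH}
\\
K_m&=\Big(\frac\Delta{2\nu}\Big)^m\sum_{j=0}^m\binom mj
\sech[(m-2j)\omega].
\label{gaussK}
\end{align}
In particular, the Hermite moment
$b(x)=\Delta^\mu\operatorname{He}_\mu(x/\Delta)$ obeys
\begin{align}
\frac{(1+\Delta^2)^n}{1+2\Delta^2}
\le\frac{\tilde{\ms H}}{P_\mu\Delta^{2d}}\le(1+\Delta^2)^n
\label{sandwich}
\end{align}
for all $\mu$ and $\Delta$, where $P_\mu$ is given by Eq.~(\ref{P}) with
$\norm{r_\mu}_F^2=d!$. In this example, the leading-order law is accurate
whenever $(\mu+1)\Delta^2\ll1$.

\section{Conclusion}
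We have determined the prefactor in the quantum limit to subdiffraction
moment estimation and given a measurement that attains it. The gaps
observed numerically in Ref.~\cite{tan} are real losses of SPADE. They
grow exponentially with the moment order and can be recovered with linear
optics and photon counting, once the modes are adapted to the object.
When many moments are wanted together, separable measurements lose at
most a further factor of two. Extending these results to two dimensions,
and to moment orders that grow with the exposure, would be the next steps
toward a quantum limit to full image reconstruction.

\appendix

\section{\label{app_factor}Proof of Lemma~\ref{lem_factor}}
We have $\partial_i\Gamma=Vs_iV^\dagger$, where $s_i$ acts on $L_2(F)$ as
a bounded multiplication operator. Let $\ket{v_j}\equiv Va_j$ and
$\Pi^\perp\equiv1-\Pi_n$. A Taylor expansion of $\ket{\psi(\Delta\xi)}$
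gives
\begin{align}
\ket{v_j}&=\Delta^j\sqrt{h_j}\,[\ket{\chi_j}+O(\Delta)],
\label{v}
\\
\norm{V\Pi^\perp}_2&=O(\Delta^{n+1}).
\label{Vperp}
\end{align}
The second estimate holds because $V\Pi^\perp$ is unchanged when the
Taylor polynomial of degree $n$ is subtracted from the kernel of $V$.

Call an operator \emph{small} if it equals $YV^\dagger+VY^\dagger$ with
$\norm Y_2=O(\Delta^{n+1})$. For example, $\ket f\bra{v_j}+\text{H.c.}$
is small if $\norm f=O(\Delta^{n+1})$, as is seen from
$Y=\ket f\bra{a_j}$.

By Eq.~(\ref{Vperp}), the difference
$Vs_iV^\dagger-V\Pi_ns_i\Pi_nV^\dagger$ is small, with
$Y=V\Pi^\perp s_i(\Pi_n+\Pi^\perp/2)$. Moreover, $\avg{s_i,a_ja_l}_F=0$
for $j+l\le2n-2$, and the remaining entries of $\Pi_ns_i\Pi_n$ are fixed
by Eqs.~(\ref{s}). With $l\equiv n-2+i$, this gives
\begin{align}
V\Pi_ns_i\Pi_nV^\dagger
&=\frac{\ket{v_n}\bra{v_l}+\text{H.c.}}{2D_n\sqrt{h_n}}.
\label{core}
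\end{align}
Equations~(\ref{chi}) and (\ref{v}) imply
\begin{align}
\ket{v_n}&=\Delta^n\sqrt{h_n}D_n\ket{\psi_n}
+\sum_{j<n}\epsilon_j\ket{v_j}+O(\Delta^{n+1}),
\end{align}
where $\epsilon_j=\Delta^{n-j}\tau_{nj}\sqrt{h_n/h_j}$.

Substitute this for the ket $\ket{v_n}$ in Eq.~(\ref{core}). The first
term yields the stated leading part of $X_i$, and the last term yields a
small operator. The other terms are proportional to
$\epsilon_j^*\ket{v_l}\bra{v_j}+\text{H.c.}$ If $j<l$, such a term is
small, because $\norm{\epsilon_j^*v_l}=O(\Delta^{n-j+l})$. The only other
case is $j=l=n-1$, where the term vanishes because $\epsilon_{n-1}$ is
imaginary. \qed

\section{\label{app_aux}Proof of Lemma~\ref{lem_aux}}
Suppose that $Q\ge q_0>0$ on $[k_0-\kappa,k_0+\kappa]$. Apply a filter
with amplitude transmission $\sqrt{q_0}/\avg{k|\psi}$ on this interval
and zero elsewhere. Then sort the light into the Legendre modes of the
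interval and attenuate the $l$th amplitude by $1/\sqrt{2l+1}$. With
suitable phases, this defines vectors $\ket{\varphi_l}$ that obey
$\sum_l\ket{\varphi_l}\bra{\varphi_l}\le I$ and
\begin{align}
\avg{\varphi_l|\psi(x)}&=\sqrt T\,e^{-ik_0x}j_l(y).
\end{align}
Here $T\equiv2\kappa q_0$, $y\equiv\kappa x$, and $j_l$ is a spherical
Bessel function.

The auxiliary POVM has the elements
$\frac12\ket{\varphi_l}\bra{\varphi_l}$ and
$\frac18\ket{\varphi_l\pm\varphi_{l+1}}\bra{\varphi_l\pm\varphi_{l+1}}$,
whose sum is at most $I$. Denote their probabilities for a source at $x$
by $p_l$ and $p_l^\pm$. Then
\begin{align}
j_l^2&=\frac2Tp_l,&j_lj_{l+1}&=\frac2T(p_l^+-p_l^-).
\label{probs}
\end{align}
Since $|j_l(y)|\le|y|^l/(2l+1)!!$, both $p_l$ and $p_l^++p_l^-$ are at
most $(T/2)y^{2l}/[(2l+1)!!]^2$ for $|y|\le1$.

Let $u=\floor{m/2}$ and $v=\ceil{m/2}$. The classical expansion of a
power in products of Bessel functions \cite{watson} reads, for
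half-integer orders,
\begin{align}
y^m&=(2u+1)!!\,(2v+1)!!\sum_{l=0}^\infty c_{ml}\,j_{u+l}(y)j_{v+l}(y),
\nonumber\\
c_{ml}&=\frac{m+1+2l}{m+1}\binom{m+l}l\le2^m6^l.
\end{align}
Together with Eqs.~(\ref{probs}), it supplies weights $t_z^{(m)}$ with
the response $x^m$. For $|y|\le1/12$, they obey
\begin{align}
\sum_z[t_z^{(m)}]^2p_z
&\le\frac{2\cdot4^m[(2v+1)!!]^2}{T\kappa^{2m}}\,y^{2u}\sum_l(6y)^{2l}
\nonumber\\
&\le R^{2m+2}\,m!\,x^{2u}
\end{align}
for some constant $R$. The last step uses $(2v+1)!!\le3^vv!$ and
$(v!)^2\le(m+1)!$.

For a regular $e$, take $t_z=\sum_me_mt_z^{(m)}$, which is a finite sum
for each outcome $z$. Choose
$\Delta_0<\min\{1/(12\kappa),(cR)^{-2}\}$. For $|x|\le\Delta_0$, the
series over $m$ converges absolutely in the $L_2$ norm of the outcome
distribution, and hence in the $L_1$ norm. The response is therefore
$e(x)$. Minkowski's inequality gives
$\sum_zt_z^2p_z\le\norm e_\Delta^2$ for $|x|\le\Delta$, and averaging
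over $G$ bounds the variance. \qed

\section{\label{app_joint}Proof of Theorem~\ref{thm_joint}}
Let $A_n\equiv L_n^\top\operatorname{diag}(w_{2n-1},w_{2n})L_n$. A
positive $2\times2$ matrix obeys
$(\tr\sqrt{A_n})^2=\tr A_n+2\sqrt{\det A_n}$. By Eq.~(\ref{L}),
Eq.~(\ref{joint}) is therefore equal to
$w_0+\sum_n(\tr\sqrt{A_n})^2+O(\Delta)$.

\emph{Lower bound.} The term $\mu=0$ is covered by
Theorem~\ref{thm_main}. For each $n\ge1$, consider the submodel in
Eq.~(\ref{submodel}).

Any one-photon POVM can be refined to a rank-one POVM without losing
information. The latter is described by an isometry $\ket f\mapsto f(z)$
into an $L_2$ space of outcomes with some measure $dz$. For a
Hilbert-Schmidt map $Y$ from $L_2(F)$ to the one-photon space, let $Y(z)$
be the sequence $\{(Ya_j)(z)\}_{j\ge0}$. Then
$\int\norm{Y(z)}^2dz=\norm Y_2^2$.

The mean count density is $\norm{V(z)}^2$, and its derivatives are
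$2\re\avg{V(z),X_i(z)}$. Let $\hat V(z)\equiv V(z)/\norm{V(z)}$, set to
zero where $V(z)=0$. The Fisher information matrix $J$ has the diagonal
entries
\begin{align}
J_{ii}&=4\int[\re\avg{\hat V(z),X_i(z)}]^2dz.
\end{align}
Lemma~\ref{lem_factor} and the triangle inequality give
\begin{align}
\frac{J_{ii}}{\Delta^{2n}}
&\le\int|\psi_n(z)|^2|\hat V_{n-2+i}(z)|^2dz+O(\Delta),
\end{align}
uniformly over all POVMs. Since $|\hat V_{n-1}|^2+|\hat V_n|^2\le1$,
\begin{align}
\tr J&\le\Delta^{2n}[1+O(\Delta)].
\label{trJ}
\end{align}
By the chain rule for Fisher information, the information matrix of an
adaptive separable measurement is an average of such matrices. It obeys
Eq.~(\ref{trJ}) as well.

By Eq.~(\ref{grad}) and the Cram\'er-Rao inequality, the weighted and
normalized errors of the orders $2n-1$ and $2n$ sum to at least
$\Delta^{2n}\tr(A_n'J^{-1})$, where $A_n'=A_n+O(\Delta^2)$. The
Cauchy-Schwarz inequality gives
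$\tr(A_n'J^{-1})\ge(\tr\sqrt{A_n'})^2/\tr J$. Using Eq.~(\ref{trJ}) and
summing over $n$ proves the lower bound.

\emph{Attainability.} Fix $n$ and let
$\bar J\equiv\sqrt{A_n}/\tr\sqrt{A_n}$. Write
\begin{align}
\bar J&=\sum_\pm q_\pm u_\pm u_\pm^\top,&q_++q_-&=1,
\end{align}
where $q_\pm>0$ and the unit vectors $u_\pm\in\mathbb R^2$ have nonzero
second components. Such a decomposition is obtained by applying
$\bar J^{1/2}$ to a generic orthonormal basis. Define the monic
polynomials and the constants
\begin{align}
f_\pm&=\frac{\sqrt{h_n}}{u_{\pm,2}}(u_{\pm,1}a_{n-1}+u_{\pm,2}a_n),
&
\gamma_\pm&=\frac{D_n\sqrt{h_n}}{u_{\pm,2}}.
\end{align}
Take the elements $q_\pm\ket{\phi_{f_\pm}}\bra{\phi_{f_\pm}}$ for
$n=1,\dots,\bar n$, together with $\ket{\psi_0}\bra{\psi_0}$ for $\mu=0$.
By Eq.~(\ref{mode}), their sum is
$\sum_{n\le\bar n}\ket{\psi_n}\bra{\psi_n}+O(\Delta)$. After a rescaling
by $1-O(\Delta)$, they form a valid POVM together with a fraction
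$\Delta$ of the auxiliary measurement. Compensating for the rescaling in
the weights changes the variances by a factor of $1+O(\Delta)$.

For $\mu\in\{2n-1,2n\}$, use the weights
\begin{align}
t_\pm&=\Delta^{\mu-2n}\,u_\pm^\top\bar J^{-1}\ell_\mu/\gamma_\pm.
\end{align}
By Eqs.~(\ref{response}) and (\ref{rho}), the response is
$\Delta^\mu g(x/\Delta)$ plus a remainder whose norm $\norm\cdot_\Delta$
is $O(\Delta^{\mu-n+1})=O(\Delta^{d+1})$. Here
\begin{align}
g&=\sum_\pm q_\pm D_n^2f_\pm^2\,u_\pm^\top\bar J^{-1}\ell_\mu/\gamma_\pm.
\end{align}
Equations~(\ref{s}) give $\avg{s_i,D_n^2f_\pm^2}_F=\gamma_\pm u_{\pm,i}$,
so $\avg{s_i,g}_F=\ell_{\mu,i}=\avg{s_i,\xi^\mu}_F$. Since $s_1$ and
$s_2$ span the same space as $a_{2n-1}$ and $a_{2n}$, the polynomial
$g-\xi^\mu$ has degree at most $2n-2$. As in Sec.~\ref{sec_method}, the
auxiliary measurement then removes the bias at a cost of
$O(\Delta^{2d+1})$ in variance.

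The mean counts are $q_\pm\gamma_\pm^2\Delta^{2n}[1+O(\Delta^2)]$, so
\begin{align}
\ms E_\mu&=\Delta^{2d}[\ell_\mu^\top\bar J^{-1}\ell_\mu+O(\Delta)].
\end{align}
The weighted sum over the pair is
$\tr(A_n\bar J^{-1})=(\tr\sqrt{A_n})^2$, up to $O(\Delta)$. The order
$\mu=0$ is treated as in Sec.~\ref{sec_method}. \qed

\section{\label{app_gauss}Gaussian object}
The calculation uses the fact that perturbations of a Gaussian state
separate into sectors of fixed polynomial order; see
Refs.~\cite{beny,grzywa} for this idea in other settings.

The operator $\Gamma$ is a Gaussian state with position variance $\nu^2$
and momentum variance $1/4$. Define an annihilation operator $c$ by
$\hat x=\sqrt\nu(c+c^\dagger)$ and $\hat k=i(c^\dagger-c)/(2\sqrt\nu)$.
Then $\Gamma=(1-\lambda)\lambda^{c^\dagger c}$ with
$\lambda=(\nu-1)/(\nu+1)=e^{-2\omega}$. Denote its eigenvalues by
$\lambda_j$. A displacement by a complex amplitude $\alpha$ gives
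\begin{align}
\Gamma_\alpha&=(1-\lambda)e^{-(1-\lambda)|\alpha|^2}
e^{(1-\lambda)\alpha c^\dagger}\lambda^{c^\dagger c}
e^{(1-\lambda)\alpha^*c}
\nonumber\\
&\equiv\sum_{p,q}\alpha^p\alpha^{*q}\,T_{pq},
\label{displaced}
\end{align}
where $\bra jT_{pq}\ket l=0$ in the number basis unless $j-l=p-q$.

Put $\varrho=\sqrt\lambda$. By Eq.~(\ref{displaced}),
$\Gamma^{-1/4}\Gamma_\alpha\Gamma^{-1/4}$ is a thermal state with
parameter $\varrho$, displaced by $\zeta=(1+\varrho)\alpha/\sqrt\varrho$
and multiplied by
\begin{align}
\sqrt{\frac{1+\varrho}{1-\varrho}}\,e^{(1-\lambda)|\alpha|^2/\varrho}.
\end{align}
Two such thermal states have the overlap
$\upsilon\exp(-\upsilon|\zeta-\zeta'|^2)$, with
$\upsilon=(1-\varrho)/(1+\varrho)$. Using
$(1-\lambda)/\varrho=2/\Delta$, we find
\begin{align}
\tr(\Gamma^{-1/2}\Gamma_\alpha\Gamma^{-1/2}\Gamma_{\alpha'})
&=e^{2(\alpha^*\alpha'+\alpha\alpha'^*)/\Delta}.
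\end{align}
Comparing coefficients shows that the $T_{pq}$ are orthogonal in the
inner product $\sum_{j,l}A_{jl}^*B_{jl}/\sqrt{\lambda_j\lambda_l}$, with
squared norms $(2/\Delta)^{p+q}/(p!\,q!)$.

The Helstrom inner product has $2/(\lambda_j+\lambda_l)$ in place of
$1/\sqrt{\lambda_j\lambda_l}$. The ratio of the two is
$\sech[(j-l)\omega]$, which is constant over the nonzero entries of each
$T_{pq}$. The $T_{pq}$ thus remain orthogonal, and their squared norms
acquire the factor $\sech[(p-q)\omega]$.

The shifted object $G(x-\Delta t)=G(x)\sum_mt^ma_m/\sqrt{m!}$ corresponds
to $\alpha=\Delta t/(2\sqrt\nu)$. The perturbation $s=a_m$ therefore has
\begin{align}
\partial\Gamma&=\sqrt{m!}\Big(\frac\Delta{2\sqrt\nu}\Big)^m
\sum_{p+q=m}T_{pq}.
\end{align}
The information matrix is diagonal, with the entries in
Eq.~(\ref{gaussK}). Equation~(\ref{purif}) with $X=Vs/2$ gives
$K(s)\le\int Gs^2dx$, so $K$ is continuous on $L_2(G)$. Since the $a_m$
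form a basis of that space, Eq.~(\ref{gaussH}) follows from the
Cauchy-Schwarz inequality.

For Eq.~(\ref{sandwich}), note that
$\tilde{\ms H}=\mu!\,\Delta^{2\mu}/K_\mu$ and $\sech\omega=\Delta/\nu$.
The central term or terms of Eq.~(\ref{gaussK}) contribute
\begin{align}
\bar K_\mu&=2^{-\mu}\binom{2n}n\Big(\frac\Delta\nu\Big)^{2n}.
\end{align}
Bound the other binomial coefficients by the central one and use
$\sech(l\omega)\le(\Delta/\nu)^{|l|}$. Summing the geometric series gives
$\bar K_\mu\le K_\mu\le(1+2\Delta^2)\bar K_\mu$. Finally,
$\mu!\,\Delta^{2\mu}/\bar K_\mu=P_\mu\Delta^{2d}\nu^{2n}$. \qed

\end{document}
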